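\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Af{\mathbb{A}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cI{\mathcal{I}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\tD{\widetilde{\mathcal{D}}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
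\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pf}{Pf}

\title[Irrational Fano manifolds with a $\CC^*$-action]{Stably irrational Fano manifolds of Picard number one with a $\CC^*$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth complex Fano varieties of Picard number one that admit a nontrivial $\CC^*$-action and are not stably rational, nor even retract rational. The action has no nontrivial finite isotropy groups, and in one series of examples it extends to $\PGL_2$.

The varieties parametrize the lines tangent to a distribution on a quadric section of a cone over a spinor variety. They are stably birational to the sink of the action, whose irrationality is proved by specialization.
\end{abstract}

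\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

By the theorem of Bia{\l}ynicki-Birula \cite{BB}, a smooth projective variety with a $\CC^*$-action is birational to the product of its sink with a projective space. In general this says nothing about its rationality: every smooth projective variety $Y$ is the sink of an action on $Y\times\PP^1$, and also of an action on a cone over $Y$.

The situation is much more rigid when the variety is required both to be smooth and to have Picard number one. Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW} have shown that, for an equalized action with sink and source of positive dimension, the projectivized normal bundles of these two components are joined by a chain of flips between smooth varieties. The examples in \cite{ORSW,WORS1} come from Lie theory, and their extremal fixed point components are homogeneous. It is natural to ask whether this rigidity forces rationality, and, more generally, whether a Fano manifold of Picard number one with infinite automorphism group must be rational.

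There is a fair amount of evidence for a positive answer. In dimension three such a manifold is $\PP^3$, the quadric, the quintic del Pezzo threefold, or a prime Fano threefold of genus $12$ (see \cite{KPS}), and all of these are rational. In dimension four a nontrivial $\CC^*$-action implies rationality (Remark \ref{rem:lowdim}). The best known examples of higher dimension, namely the homogeneous, horospherical \cite{Pas} and symmetric \cite{Ruzzi} varieties, are rational as well. To our knowledge, no irrational example was known in any dimension.

In this paper we show that the answer is negative, even for stable rationality, and already for the actions considered in \cite{ORSW}. The terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $m\geq 15$ be an odd integer, and let $\epsilon\in\{0,1\}$. There exists a smooth complex Fano variety $X$ of Picard number one, dimension $m(m+3)/2-1+2\epsilon$ and index $m+\epsilon$, such that:
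\begin{enumerate}
\item $X$ admits an equalized $\CC^*$-action of bandwidth and criticality two. If $\epsilon=1$, this action extends to a faithful action of $\PGL_2$.
\item The sink and the source are isomorphic to a very general quadric section of the spinor variety $\OG(m,2m+1)$ if $\epsilon=0$, and to the double cover of $\OG(m,2m+1)$ branched along such a section if $\epsilon=1$.
\item The group $\CH_0(X)$ is not universally trivial. In particular $X$ is neither stably rational nor retract rational.
\end{enumerate}
\end{theorem}

The main difficulty is to find smooth varieties of Picard number one whose sink is not of a very special kind. Our model is the variety of lines on a quadric, which is one of the adjoint varieties listed in \cite[Section~5.2]{ORSW}. We replace the quadric by a quadric section of a cone over a variety $S$, and keep only the lines tangent to a suitable distribution. The outcome is still smooth and of Picard number one, and its sink is a \emph{general} quadric section of $S$, or the associated double cover. Spinor varieties carry a distribution of the required kind. It comes from the flag varieties used by Pasquier \cite{Pas} for his horospherical varieties of type ${\rm B}$.

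The irrationality of the sink is proved with the specialization method of Voisin \cite{Voi} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}, in the form given to it by Schreieder \cite{Sch}. Three ideas are taken from \cite{Sch}, which builds on \cite{CTO,HPT}: the shape of the special quadric bundle, the proof that its unramified class is nonzero, and the use of the vanishing of this class in place of an explicit resolution. Decompositions of the diagonal relative to a closed subset were used by Lange and Schreieder \cite{LS}. What has to be added here is a degeneration of quadrics in Pfaffians to an equation of that shape.

The smallest variety provided by Theorem \ref{thm:main} has dimension $134$. We do not determine the least dimension of an irrational example, and we do not obtain actions of tori of higher rank.

\medskip

\noindent{\bf Outline:} Section \ref{sec:prelim} collects the facts we need on $\CC^*$-actions and on zero-cycles. In Section \ref{sec:constr} we associate Fano manifolds with a $\CC^*$-action to ruled distributions (Theorem \ref{thm:constr}), and exhibit such a distribution on the spinor varieties. In Section \ref{sec:irr} we show that the resulting sinks are not stably rational (Theorem \ref{thm:irr}), and deduce Theorem \ref{thm:main}. Section \ref{sec:ex} describes some examples of small dimension.

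\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. Given a vector space $V$, we denote by $\PP(V)$ the space of its one-dimensional subspaces, and we use the same convention for vector bundles.

\subsection{Actions of $\CC^*$}\label{ssec:actions}

We use the language of \cite[Section~2.1]{ORSW}. Let $\CC^*$ act nontrivially on a smooth connected projective variety $X$. Every fixed point component $Y$ is smooth, and we denote by $\nu^+(Y)$, $\nu^-(Y)$ the numbers of positive and negative weights on its normal bundle. By \cite{BB}, $X$ is the disjoint union of the cells
\[
X^-(Y):=\{x\in X\mid \lim_{t\to\infty}tx\in Y\}.
\]
The cell $X^-(Y)$ has codimension $\nu^+(Y)$, and it is a Zariski locally trivial bundle over $Y$ with fiber $\Af^{\nu^-(Y)}$. There is exactly one component with $\nu^+=0$, the \emph{sink}, and exactly one with $\nu^-=0$, the \emph{source}. The others are called \emph{inner}.

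The action is \emph{equalized} if all the weights on the normal bundles of the fixed point components are $\pm1$. This is the same as asking that the points which are not fixed have trivial isotropy \cite[Lemma~2.1]{ORSW}. A linearized line bundle $L$ has a weight $\mu_L(Y)$ on each component $Y$. For an equalized action, the degree of $L$ on the closure of a general orbit is the weight of $L$ at the source minus its weight at the sink \cite[Lemma~2.2]{ORSW}. When $L$ is the ample generator of $\Pic(X)$, this difference is the \emph{bandwidth}, and the number of values taken by $\mu_L$, diminished by one, is the \emph{criticality}.

\subsection{Zero-cycles and unramified cohomology}\label{ssec:cycles}

Given an integral variety $U$ over an algebraically closed field, with function field $F$, we denote by $\delta_U\in\CH_0(U_F)$ the class of the $F$-point defined by the diagonal.

For a smooth projective complex variety $Y$, one says that $\CH_0(Y)$ is \emph{universally trivial} if $\deg:\CH_0(Y_K)\to\ZZ$ is an isomorphism for every field extension $K$ of $\CC$. This is a stable birational invariant, and it holds for retract rational varieties \cite[Section~1]{CTP}. It implies that $\delta_Y$ is the class of any given complex point of $Y$, and therefore that
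\begin{equation}\label{eq:open}
\delta_U=0\quad\text{for every open subset }\emptyset\neq U\subsetneq Y.
\end{equation}

The next two statements are the form of the specialization method that we will use (cf.\ \cite{Sch,LS}). We include their proofs for completeness.

\begin{lemma}\label{lem:spec}
Let $\cU$ be a smooth affine scheme over $R=\CC[[\tau]]$ with geometrically integral fibers. Denote by $U$ its special fiber and by $U'$ its geometric generic fiber. If $\delta_{U'}=0$, then $\delta_U=0$.
\end{lemma}

\begin{proof}
After replacing $\tau$ by one of its roots, the vanishing holds already over the function field of $\cU$. The local ring $\Lambda$ of $\cU$ at the generic point of $U$ is a discrete valuation ring with residue field $\CC(U)$. The diagonal gives a section of $\cU\times_R\Spec\Lambda\to\Spec\Lambda$. The specialization homomorphism \cite[Section~20.3]{Ful} sends the class of the generic point of this section, which is zero, to $\delta_U$.
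\end{proof}

All the cohomology groups below have coefficients in $\ZZ/2$. The completion of a field $F$ at a discrete valuation $v$ is denoted by $F_v$.

\begin{lemma}\label{lem:pairing}
Let $U$ be a smooth integral affine complex variety with function field $F$, and let $\alpha\in\HH^n(F)$ be a nonzero class, unramified along every prime divisor of $U$. Assume that $\alpha$ vanishes in $\HH^n(F_v)$ for every divisorial valuation $v$ of $F$ without center on $U$. Then $\delta_U\neq0$.
\end{lemma}

\begin{proof}
Let $\overline U$ be a smooth projective compactification of $U$ whose boundary is a simple normal crossing divisor. By assumption $\alpha$ is unramified along every prime divisor of $\overline U$. By injectivity and purity for local rings of smooth varieties \cite[Section~3.8]{CT}, for every scheme point $y\in\overline U$ the class $\alpha$ comes from a unique class in the \'etale cohomology of $\cO_{\overline U,y}$. Hence it has a value $\alpha(y)\in\HH^n(\kappa(y))$.

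Let $D$ be a boundary component, with valuation $v$. The value of $\alpha$ at the generic point of $D$ is zero, because $\HH^n(\CC(D))\simeq\HH^n(\widehat{\cO}_v)$ injects into $\HH^n(F_v)$. Since $D$ is smooth, $\HH^n(\cO_{D,y})$ injects into $\HH^n(\CC(D))$, so $\alpha(y)=0$ for every $y\in D$.

Evaluating $\alpha$ at a closed point of $\overline U_F$ and taking the corestriction to $F$ defines a homomorphism $\CH_0(\overline U_F)\to\HH^n(F)$, see \cite[Section~2]{Mer}. It sends $\delta_{\overline U}$ to $\alpha$, and it kills the cycles supported on the boundary. By the localization sequence, $\delta_U\neq 0$.
\end{proof}

Let $K$ be a field containing $\CC$, let $x_1,\dots,x_n\in K^*$, and set $x^A:=\prod_{j\in A}x_j$ for $A\subset\{1,\dots,n\}$. The diagonal form with the $2^n$ coefficients $x^A$ is the Pfister form of the symbol $(x_1,\dots,x_n)\in\HH^n(K)$. An isotropic Pfister form is hyperbolic, and its symbol is zero (see \cite{EKM}). We will use this as follows.

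\begin{lemma}\label{lem:pfister}
If $A_1,\dots,A_r$ are distinct subsets of $\{1,\dots,n\}$ and the diagonal form $\langle x^{A_1},\dots,x^{A_r}\rangle$ is isotropic over $K$, then $(x_1,\dots,x_n)=0$ in $\HH^n(K)$.
\end{lemma}

\section{Fano manifolds arising from ruled distributions}\label{sec:constr}

\begin{definition}
Let $S\subset\PP(V)$ be a smooth projective variety. A subbundle $\cD\subset T_S$ is a \emph{ruled distribution} if every line of $\PP(V)$ that is tangent to $\cD$ at one point is contained in $S$ and tangent to $\cD$ at all of its points.
\end{definition}

\begin{setup}\label{setup}
$S\subset\PP(V)$ is a smooth connected projective variety of dimension at least four with $\Pic(S)=\ZZ\,\cO_S(1)$, and $\cD$ is a ruled distribution of rank $m\geq2$ on $S$. We fix $\epsilon\in\{0,1\}$ and a vector space
\[
W=W_0\oplus\CC e_+\oplus\CC e_-,\qquad \dim W_0=\epsilon,
\]
with a nondegenerate quadratic form $q_W$ for which $e_+,e_-$ are isotropic and orthogonal to $W_0$. The group $\SO(W)$ acts on $V\oplus W$, trivially on $V$. We let $\CC^*\subset\SO(W)$ act by $te_\pm=t^{\pm1}e_\pm$, and trivially on $W_0$. Finally, we set $c:=m+\epsilon$.
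\end{setup}

\begin{construction}\label{cons}
Let $C\subset\PP(V\oplus W)$ be the cone over $S$ with vertex $\PP(W)$. Let $\pi:C^\circ:=C\setminus\PP(W)\to S$ be the projection, and let $\tD:=(d\pi)^{-1}(\cD)\subset T_{C^\circ}$. Given a quadratic form $q$ on $V$, we denote by $Q\subset\PP(V\oplus W)$ the quadric $q+q_W=0$, and define
\begin{align*}
\cA&:=\{\ell\in\Gr(2,V\oplus W)\mid \ell\text{ is tangent to $\tD$ at some point of }C^\circ\},\\
X&:=\{\ell\in\cA\mid \ell\subset Q\},\\
Y&:=C\cap Q\cap\PP(V\oplus W_0).
\end{align*}
If $\epsilon=0$, then $Y$ is the quadric section $S\cap\{q=0\}$. If $\epsilon=1$, then $Y$ is the double cover of $S$ branched along this section. In both cases $Y\subset C^\circ$. The group $\SO(W)$ preserves $C$, $\tD$ and $Q$, so it acts on $X$.
\end{construction}

The main result of this section is the following.

\begin{theorem}\label{thm:constr}
In Setup \ref{setup}, let $q$ be general. Then $X$ is a smooth connected projective variety of dimension $\dim Y+c$, and:
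\begin{itemize}
\item the $\CC^*$-action on $X$ is equalized of bandwidth two, and its criticality is two if $c\geq3$;
\item its sink and its source are isomorphic to $Y$, and $\nu^\pm=2$ on the inner fixed point components;
\item $\Pic(X)$ is generated by the Pl\"ucker line bundle $L$, and $-K_X=cL$.
\end{itemize}
In particular $X$ is a Fano manifold of Picard number one, birational to $Y\times\PP^c$.
\end{theorem}

We first prove that $X$ is smooth and projective (Section \ref{ssec:smooth}). Then we compute the weights at its fixed points (Section \ref{ssec:fixed}), and deduce the remaining statements (Section \ref{ssec:pic}).

\subsection{Smoothness and projectivity of $X$}\label{ssec:smooth}

Set $G^\circ:=\Gr(2,V\oplus W)\setminus\Gr(2,W)$.

\begin{lemma}\label{lem:A}
The set $\cA$ is a smooth closed subvariety of $G^\circ$. For every $\ell\in\cA$ and $p\in\ell\setminus\PP(W)$ there is a natural exact sequence
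\begin{equation}\label{eq:tangent}
0\to\Hom(T_p\ell,\tD_p/T_p\ell)\to T_\ell\cA\to T_pC^\circ/T_p\ell\to0.
\end{equation}
\end{lemma}

\begin{proof}
The projection from $\PP(W)$ of a line $\ell\in\cA$ is either a point of $S$, or a line tangent to $\cD$ at some point. Since $\cD$ is ruled, in both cases $\ell$ is contained in $C$, and it is tangent to $\tD$ at \emph{every} point of $\ell\setminus\PP(W)$.

Let $\cI$ be the variety of pairs $(p,\ell)$ with $\ell\in G^\circ$ and $p\in\ell\setminus\PP(W)$. This is the projectivized tangent bundle of $\PP(V\oplus W)\setminus\PP(W)$, and $\cI\to G^\circ$ is smooth and surjective. By the previous paragraph, the inverse image of $\cA$ in $\cI$ is the smooth closed subvariety $\PP(\tD)$. Hence $\cA$ is closed in $G^\circ$ and, with its reduced structure, it is smooth. Moreover $T_\ell\cA=T_{(p,\ell)}\PP(\tD)/T_p\ell$, and the tangent sequence of $\PP(\tD)\to C^\circ$ gives (\ref{eq:tangent}).
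\end{proof}

Let $\cS$ be the tautological subbundle of rank two on the Grassmannian.

\begin{lemma}\label{lem:smooth}
For general $q$, the section of $\Sym^2\cS^\vee$ on $\cA$ defined by $q+q_W$ is transversal to the zero section. Its zero locus $X$ is smooth and projective.
\end{lemma}

\begin{proof}
The quadratic forms on $V\oplus W$ generate $\Sym^2\cS^\vee$. By Bertini's theorem, a general one defines a transversal section on the smooth variety $\cA$.

Consider the linear maps $(v,w)\mapsto(v,\gamma w+\varphi(v))$, with $\gamma\in\GL(W)$ and $\varphi\in\Hom(V,W)$. They commute with $\pi$, so they preserve $\cA$. Every quadratic form that is nondegenerate on $W$ is carried by one of them to a form $q+q_W$. Therefore $q+q_W$ defines a transversal section for general $q$.

As $q_W$ is nondegenerate and $\dim W\leq3$, no line of $Q$ lies in $\PP(W)$. Thus the projective variety of lines on $Q$ is contained in $G^\circ$, and $X$ is closed in it by Lemma \ref{lem:A}.
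\end{proof}

\subsection{The fixed point components of $X$}\label{ssec:fixed}

From now on $q$ is general, so that Lemma \ref{lem:smooth} holds and $Y$ is smooth and connected.

\begin{lemma}\label{lem:weights}
The fixed locus of $\CC^*$ on $X$ is the disjoint union of
\[
Y_0:=\{\langle p,e_+\rangle\mid p\in Y\},\qquad Y_2:=\{\langle p,e_-\rangle\mid p\in Y\},
\]
and $Y_1:=\{\ell\in X\mid \ell\subset Y\}$. The nonzero weights of $T_X$ are $-1$, with multiplicity $c$, along $Y_0$; $+1$, with multiplicity $c$, along $Y_2$; and $+1,+1,-1,-1$ along $Y_1$.
\end{lemma}

\begin{proof}
A fixed line is spanned by two eigenvectors. The line $\langle e_+,e_-\rangle$ is not contained in $Q$. For $p\in Y$, the lines $\langle p,e_\pm\rangle$ are contained in $Q$ and are tangent to a fiber of $\pi$, so they belong to $X$. This gives the description of the fixed locus.

Every fixed line $\ell\in X$ contains a point $p\in Y$, and for this point the sequence (\ref{eq:tangent}) is equivariant. The kernel of $d\pi$ at $p$ is $\Hom(p,W)$, and $\CC^*$ acts trivially on $S$. So the nonzero weights of both $T_pC^\circ$ and $\tD_p$ are $+1$ and $-1$, each occurring once, and the invariant part of $\tD_p$ has dimension $m+\epsilon=c$. By Lemma \ref{lem:smooth}, $T_\ell X$ is the kernel of an equivariant surjection
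\[
T_\ell\cA\longrightarrow\Sym^2\cS_\ell^\vee.
\]

If $\ell\in Y_1$, then $\CC^*$ acts trivially on $T_p\ell$ and on $\cS_\ell$. Each outer term of (\ref{eq:tangent}) contributes the weights $+1,-1$, and none of them is lost in $T_\ell X$.

If $\ell\in Y_0$, then $T_p\ell$ has weight $+1$. The weights of the first term of (\ref{eq:tangent}) are $-1$, with multiplicity $c$, and $-2$, with multiplicity one. The only nonzero weight of the last term is $-1$, with multiplicity one. Since the weights of $\Sym^2\cS_\ell^\vee$ are $0,-1,-2$, the only nonzero weight left in $T_\ell X$ is $-1$, with multiplicity $c$. The case of $Y_2$ is symmetric.
\end{proof}

\subsection{The Picard group of $X$}\label{ssec:pic}

\begin{proof}[Proof of Theorem \ref{thm:constr}]
Every connected component of $X$ contains a fixed point component with $\nu^+=0$. By Lemma \ref{lem:weights} the only such component is $Y_0\simeq Y$, so $X$ is connected, of dimension $\dim Y+c$. The same lemma shows that the action is equalized, with sink $Y_0$ and source $Y_2$. The open cell $X^-(Y_0)$ is birational to $Y\times\PP^c$.

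The other cells have codimension $2$ or $c\geq2$. Hence the restriction maps
\[
\Pic(X)\to\Pic(X^-(Y_0))\to\Pic(Y_0)
\]
are isomorphisms, and they send $L=\det\cS^\vee$ to $\cO_Y(1)$. This line bundle generates $\Pic(Y)$. For $\epsilon=0$ this is the Lefschetz theorem. For $\epsilon=1$ we apply that theorem twice, since the branch locus is a smooth ample divisor in both $S$ and $Y$.

The weights of $L$ on $Y_0,Y_1,Y_2$ are $-1,0,1$, and those of $-K_X$ are $-c,0,c$. Thus the bandwidth is two, and comparing degrees on the closure of a general orbit gives $-K_X=cL$.

Finally, the lines of $\PP(V\oplus W_0)$ tangent to $\tD$ at a given point $p\in Y$ form a $\PP^{c-1}$. Those contained in $Q$ are cut out by two equations, so $Y_1\neq\emptyset$ if $c\geq 3$.
\end{proof}

\begin{remark}\label{rem:flop}
The birational map between the two geometric quotients of $X$ is easy to describe. A general point of $X$ projects to a line $\ell_0\subset\PP(V\oplus W_0)$ tangent to $\tD$. It is the graph of a map $l_+e_++l_-e_-$, where $l_\pm$ are linear forms on $\ell_0$ whose product is proportional to the equation of $Y\cap\ell_0$. The orbit of this point joins $\langle\ker l_+,e_+\rangle$ to $\langle\ker l_-,e_-\rangle$. The map therefore exchanges the two points in which $\ell_0$ meets $Y$. Since $\nu^\pm=2$ along $Y_1$, it is a family of Atiyah flops.
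\end{remark}

\subsection{The ruled distribution of a spinor variety}\label{ssec:spinor}

Let $E$ be a vector space of dimension $2m+1$ with a nondegenerate quadratic form. The spinor variety $\OG(m,2m+1)$ parametrizes the isotropic subspaces $M\subset E$ of dimension $m$, and has dimension $m(m+1)/2$. We embed it by the ample generator of its Picard group, whose square is the Pl\"ucker line bundle.

\begin{lemma}\label{lem:spinor}
The subspaces $\cD_M:=\Hom(M,M^\perp/M)\subset\Hom(M,E/M)$ form a ruled distribution of rank $m$ on $\OG(m,2m+1)$.
\end{lemma}

\begin{proof}
A map $M\to E/M$ is tangent to $\OG(m,2m+1)$ if and only if the induced bilinear form on $M$ is skew-symmetric. For an element of $\cD_M$ this form is zero, so $\cD$ is a subbundle of the tangent bundle.

Let $0\neq\varphi\in\cD_M$, and let $K:=\ker\varphi$. The maximal isotropic subspaces containing $K$ are parametrized by a smooth conic in $\PP(K^\perp/K)$. They form a curve $\ell_K$ of Pl\"ucker degree two, that is, a line. At a point $M'\in\ell_K$, the tangent space of $\ell_K$ is $\Hom(M'/K,M'^\perp/M')\subset\cD_{M'}$, and for $M'=M$ it is spanned by $\varphi$.
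\end{proof}

\section{Stable irrationality of the sink}\label{sec:irr}

In this section $n\geq7$, $m=2n+1$ and $S=\OG(m,2m+1)\subset\PP(V)$. The variety $S$ is also a component of $\OG(2n+2,4n+4)$, and $V$ is a half-spin representation. Recall (see \cite[Section~2]{Man}) that $S$ is the closure of the affine space $\Af$ of skew-symmetric matrices of size $2n+2$, embedded by the principal Pfaffians $\Pf_I$. Here $I$ runs over the sets of indices of even cardinality, and $\Pf_\emptyset=1$. These Pfaffians form a basis of $V^\vee$.

\begin{theorem}\label{thm:irr}
Let $q$ be a quadratic form on $V$ whose coefficients are algebraically independent over $\QQ$. Let $Y$ be either the section $S\cap\{q=0\}$ or the double cover of $S$ branched along it. Then $\CH_0(Y)$ is not universally trivial.
\end{theorem}

As before, the two cases correspond to $\epsilon=0$ and $\epsilon=1$. We will degenerate an affine open subset of $Y$ to an explicit quadric bundle (Section \ref{ssec:degen}), and then apply Lemma \ref{lem:pairing} to this bundle (Section \ref{ssec:class}).

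\subsection{A degeneration of Pfaffians}\label{ssec:degen}

\begin{notation}\label{not:coord}
We split the $2n+2$ indices into pairs $P_0,\dots,P_n$ of consecutive integers, and denote by $a_j$ the entry above the diagonal indexed by $P_j$. The other entries above the diagonal are denoted by $z_e$, where $e$ is a set of two indices joining two different pairs $P_j$, $P_k$. We set
\[
x_j:=a_j\quad(j=1,\dots,n),\qquad z_0:=a_0-a_1,
\]
and we allow $e$ to take also the value $0$. The $x_j$ and the $z_e$ are linear coordinates on $\Af$. To each $e$ we attach a set $B_e\subset\{1,\dots,n\}$:
\[
B_e:=\begin{cases}
\{j,k\}&\text{if $e$ joins $P_j$ and $P_k$, with $2\leq j<k$,}\\
\{k\}&\text{if $e$ joins $P_0$ or $P_1$ to $P_k$, with $k\geq2$,}\\
\{1\}&\text{if $e$ joins $P_0$ and $P_1$, or if $e=0$.}
\end{cases}
\]
Finally, $\sigma$ denotes the substitution $x_j\mapsto x_j$, $z_e\mapsto\tau z_e$. It is an automorphism of $\Af$ over $\CC((\tau))$.
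\end{notation}

Let us call a polynomial $u\in\CC[\Af]$ a \emph{limit linear form} if there is $\lambda\in V^\vee\otimes\CC[\tau^{\pm1}]$ such that $\sigma(\lambda)\in u+\tau\,\CC[\tau][\Af]$.

\begin{lemma}\label{lem:limits}
The following monomials are limit linear forms:
\begin{itemize}
\item[(i)] $x^A$ and $x_1x^A$, for every $A\subset\{1,\dots,n\}$;
\item[(ii)] $z_ex^A$, for every $e$ and every $A\subset\{1,\dots,n\}\setminus B_e$.
\end{itemize}
\end{lemma}

\begin{proof}
For $J\subset\{0,\dots,n\}$ set $P_J:=\bigcup_{j\in J}P_j$ and $u_J:=\prod_{j\in J}x_j$, with the convention $x_0:=x_1$. The Pfaffian $\Pf_I$ is a signed sum over the perfect matchings of $I$. Under $\sigma$, each edge of a matching that is not one of the pairs $P_j$ contributes a factor $\tau$. A matching of $P_J$ cannot have exactly one such edge, so
\[
\sigma(\Pf_{P_J})\equiv\prod_{j\in J}\sigma(a_j)\mod\tau^2,\qquad\text{where }\sigma(a_0)=x_1+\tau z_0.
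\]
Hence $u_J$ is a limit linear form for every $J$, which is (i). The same congruence gives, for $J\subset\{2,\dots,n\}$,
\[
\sigma(\Pf_{P_0\cup P_J}-\Pf_{P_1\cup P_J})\equiv\tau z_0u_J\mod\tau^2,
\]
which is (ii) for $e=0$.

Assume now that $e$ joins $P_j$ and $P_k$, and that $j,k\notin J$. Every matching of $e\cup P_J$ has an edge which is not a pair, and only one matching has a single such edge. Thus
\[
\sigma(\Pf_{e\cup P_J})\equiv\pm\tau z_eu_J\mod\tau^2.
\]
If $A\cap B_e=\emptyset$, then $x^A=u_J$ for some $J$ avoiding $j$ and $k$. Indeed we may take $J=A$, unless $1\in A$ and $e$ meets $P_1$. In that case $e$ does not meet $P_0$, and we replace $1$ by $0$.
\end{proof}

The assumption $n\geq7$ is used only in the next statement.

\begin{lemma}\label{lem:sets}
There exist pairwise distinct sets $A_e\subset\{1,\dots,n\}\setminus B_e$, all different from $\emptyset$ and $\{1\}$, such that $A_0=\{2,\dots,n\}$.
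\end{lemma}

\begin{proof}
Identify $\{2,\dots,n\}$ with $\ZZ/s$, where $s=n-1\geq6$. A nonempty proper subset $T\subset\ZZ/s$ provides two sets,
\[
\{2,\dots,n\}\setminus T\quad\text{and}\quad\{1,\dots,n\}\setminus T,
\]
both different from $\emptyset$, $\{1\}$ and $\{2,\dots,n\}$. Among the sets $B_e$ with $e\neq0$, each $\{j,k\}\subset\ZZ/s$ occurs four times, each $\{k\}\subset\ZZ/s$ occurs eight times, and $\{1\}$ occurs four times. So it is enough to choose pairwise distinct nonempty proper subsets $T$ of $\ZZ/s$ as follows: two containing each $\{j,k\}$, four containing each $\{k\}$, and four more. For the last four we use only the set that avoids $1$.

Every set with two elements lies in $\binom{s-2}{2}\geq6$ sets with four elements, and every set with four elements has six subsets with two elements. By Hall's theorem we may assign to the sets $\{j,k\}$ distinct sets with four elements containing them. For $\{j,k\}$ we take this set and $\{j,k\}$ itself. For $\{k\}$ we take
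\[
\{k\},\quad\{k,k+1,k+2\},\quad\{k,k+1,k+3\},\quad(\ZZ/s)\setminus\{k+1\}.
\]
All these sets are distinct because $s\geq6$, and $\binom s3-2s\geq8$ sets with three elements remain unused.
\end{proof}

We fix sets $A_e$ as in Lemma \ref{lem:sets}. If $\epsilon=1$ we add one more index $e=\infty$, with $A_\infty:=\emptyset$ and a new variable $z_\infty$, which will be the coordinate of the double cover. Choose a transcendental number $t\in\CC$, and set
\begin{equation}\label{eq:f}
g:=t\,x_1\prod_{j=1}^n(1+x_j)^2+x_1^2x_2\cdots x_n,\qquad f:=g+\sum_e x^{A_e}z_e^2.
\end{equation}
Let $U\subset\Af\times\Af^\epsilon$ be the affine variety defined by $f=0$ and $x_1\cdots x_n\,g\neq0$. It is a smooth family of affine quadrics over an open subset of $\Af^n$, so it is smooth and integral.

\begin{lemma}\label{lem:family}
Let $Y$ be as in Theorem \ref{thm:irr}. If $\CH_0(Y)$ is universally trivial, then $\delta_U=0$.
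\end{lemma}

\begin{proof}
By Lemma \ref{lem:limits}, every monomial of $f-\epsilon z_\infty^2$ is a product of two limit linear forms. Hence there is $q_1\in\Sym^2V^\vee\otimes\CC[\tau^{\pm1}]$ such that $\sigma(q_1)$ has coefficients in $\CC[\tau]$ and reduces to $f-\epsilon z_\infty^2$ modulo $\tau$.

Let $R=\CC[[\tau]]$. Choose a quadratic form $q_2$ on $V$ whose coefficients lie in $\tau R$ and are algebraically independent over $\CC(\tau)$, and set $q':=q_1+q_2$. Let $\cU$ be the affine $R$-scheme defined by
\[
\epsilon z_\infty^2+\sigma(q')=0,\qquad x_1\cdots x_n\,g\neq0.
\]
It is flat over $R$, and its special fiber is $U$.

Let $\Omega$ be an algebraic closure of $\CC((\tau))$, and let $Y'$ be the quadric section, or the double cover, defined by $q'$ over $\Omega$. The coefficients of $q'$ are algebraically independent over $\QQ$, and $\Omega$ has the cardinality of the continuum. So there is a field isomorphism $\Omega\simeq\CC$ taking $q'$ to $q$. Since $S$ is defined over $\QQ$, this identifies $Y'$ with $Y$.

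By means of $\sigma$, the geometric generic fiber $U'$ of $\cU$ is a nonempty affine open subset of $Y'$. In particular it is smooth and integral, and $\delta_{U'}=0$ by (\ref{eq:open}). We conclude by Lemma \ref{lem:spec}.
\end{proof}

\subsection{The unramified class}\label{ssec:class}

Let $F:=\CC(U)$, and consider the symbol
\[
\alpha:=(x_1,\dots,x_n)\in\HH^n(F).
\]
It is unramified along the prime divisors of $U$, because the $x_j$ are units on $U$. We write $x$ for the set of variables $x_1,\dots,x_n$.

\begin{lemma}\label{lem:nonzero}
The class $\alpha$ is not zero.
\end{lemma}

\begin{proof}
Choose an algebraically closed subfield $k_0\subset\CC$ such that $t$ is transcendental over $k_0$ and $\CC$ is algebraic over $k_0(t)$. If $\alpha=0$, then the symbol $(x_1,\dots,x_n)$ vanishes over the function field of the quadric $f=0$ over $k_1(x)$, for some finite extension $k_1$ of $k_0(t)$. Embed $k_1$ into $k_0((\theta))$, sending $t$ to a positive power of $\theta$, and set $K:=k_0(x)((\theta))\supset k_1(x)$.

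Since $A_0=\{2,\dots,n\}$, we have $-g/x^{A_0}\equiv-x_1^2$ modulo $\theta$, so $-g/x^{A_0}$ is a square in $K$. Therefore the smooth quadric $f=0$ has a $K$-point, with $z_e=0$ for $e\neq0$, and its function field over $K$ is purely transcendental. It follows that the symbol vanishes over $K$, and hence over $k_0(x)$. This is false, as one sees by taking successive residues along $x_1=0,\dots,x_n=0$.
\end{proof}

\begin{lemma}\label{lem:vanish}
The class $\alpha$ vanishes in $\HH^n(F_v)$ for every divisorial valuation $v$ of $F$ without center on $U$.
\end{lemma}

\begin{proof}
We distinguish three cases.

\smallskip
\noindent\emph{Case 1: $v$ is trivial on $\CC(x)$.} As $v$ has no center on $U$, some $z_e$ has negative valuation. Divide the equation $f=0$ by the square of a variable of least valuation. We find that the diagonal form with coefficients $x^{A_e}$ is isotropic over the residue field of $v$. By Hensel's lemma it is isotropic over $F_v$, and Lemma \ref{lem:pfister} applies.

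\smallskip
\noindent\emph{Case 2: $v$ is not trivial on $\CC(x)$, and $v(x_j)=0$ for all $j$.} The completion of $\CC(x)$ at $v$ is a subfield of $F_v$ isomorphic to $\kappa((\theta))$, where $\kappa$ has transcendence degree at most $n-1$ over $\CC$. In this field each $x_j$ is an element of $\kappa^*$ times a square. So the symbol comes from $\HH^n(\kappa)=0$.

\smallskip
\noindent\emph{Case 3: $v(x_j)\neq0$ for some $j$.} If $v(1+x_k)>0$ for some $k$, then $x_k$ is a square in $F_v$, and we are done. Otherwise, for every $k$ we have
\[
2v(1+x_k)=2\min\{0,v(x_k)\}\leq v(x_k),
\]
with strict inequality for $k=j$. Thus the first summand of $g$ in (\ref{eq:f}) has smaller valuation than the second, and $g$ is $x_1$ times a nonzero square in $F_v$. The equation $f=0$ now shows that the diagonal form with coefficients $x_1$ and $x^{A_e}$ is isotropic over $F_v$. The sets $A_e$ are distinct and different from $\{1\}$, so Lemma \ref{lem:pfister} applies again.
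\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
By Lemmas \ref{lem:nonzero} and \ref{lem:vanish}, the class $\alpha$ satisfies the hypotheses of Lemma \ref{lem:pairing}, so $\delta_U\neq0$. The statement follows from Lemma \ref{lem:family}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Construction \ref{cons} to $S=\OG(m,2m+1)$, with the ruled distribution of Lemma \ref{lem:spinor} and a very general form $q$. We have $\dim Y=m(m+1)/2-1+\epsilon$ and $c=m+\epsilon$. By Theorem \ref{thm:constr}, $X$ is a Fano manifold of Picard number one, with the stated dimension and index, and its $\CC^*$-action has the properties listed in (1) and (2). If $\epsilon=1$, the simple group $\SO(W)\simeq\PGL_2$ acts nontrivially, hence faithfully. Finally, $X$ is birational to $Y\times\PP^c$, so (3) follows from Theorem \ref{thm:irr}.
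\end{proof}

\section{Examples of small dimension}\label{sec:ex}

Table \ref{tab:ex} shows the outcome of Construction \ref{cons}, with $\epsilon=0$, for some ruled distributions.

\begin{table}[ht]
\caption{Fano manifolds associated to ruled distributions.\label{tab:ex}}
\begin{tabular}{|l|c|c|l|}
\hline
$(S,\cD)$&$\dim X$&index&$Y_0,Y_2$\\\hline\hline
$(\PP^k,T_{\PP^k})$, $k\geq4$&$2k-1$&$k$&quadric in $\PP^k$\\\hline
$Q^5$, type ${\rm G}_2$&$6$&$2$&intersection of two quadrics in $\PP^6$\\\hline
$\OG(3,7)=Q^6$&$8$&$3$&intersection of two quadrics in $\PP^7$\\\hline
$\OG(4,9)$&$13$&$4$&quadric section of the spinor tenfold\\\hline
$\OG(15,31)$&$134$&$15$&quadric section of $\OG(15,31)$\\\hline
\end{tabular}
\end{table}

In the first row $X=\OG(2,k+3)$, and we recover the actions of \cite[Section~5.2]{ORSW} whose extremal fixed point components are quadrics. In the second row $\cD$ is the ${\rm G}_2$-invariant distribution of rank two on the five-dimensional quadric. It is ruled because the lines parametrized by the adjoint variety of ${\rm G}_2$ that pass through a given point form a pencil, whose tangent directions fill the fiber of $\cD$ (see \cite{LM}). The remaining rows come from Lemma \ref{lem:spinor}. Already in the third one the sink has nonzero odd cohomology: its intermediate Jacobian is the Jacobian of a hyperelliptic curve of genus three.

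\begin{remark}\label{rem:lowdim}
A smooth projective variety $X$ of Picard number one and dimension at most four with a nontrivial $\CC^*$-action is rational. Indeed, if the sink is a divisor then $X$ is a projective space \cite[Remark~4.3]{ORSW}. Otherwise the sink has dimension at most two, and it is rationally connected because $X$ is Fano; so it is rational, and so is $X$. The least dimension of an irrational example therefore lies between $5$ and $134$. We do not know whether the varieties obtained from $\OG(m,2m+1)$ are stably rational for $4\leq m\leq14$.
\end{remark}

\end{document}
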